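# Free flights determine the relaxation of degenerate linear kinetic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading term in the approach to equilibrium for conservative kinetic equations with polynomial or slower relaxation. A Tauberian theorem for stochastic semigroups turns a mixing property with no rate into an exact asymptotic formula in terms of the uncollided particles. We verify its hypothesis for measurable, space-dependent scattering kernels, a case left open by Lods and Mokhtar-Kharroubi. For every bounded periodic cross section $a(x)\not\equiv0$, bounded solutions relax in $L^2$ at rate $t^{-1/2}$, with an explicit leading constant. This confirms, for bounded kernels, a conjecture of Han-Kwan and Léautaud. We also obtain the exact $t^{-d}$ law for a collisionless gas in any bounded $C^2$ vessel.

## 1. The problem and previous results

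On $\mathbb T^d\times\mathbb R^d$, with a $\sigma$-finite velocity measure $m$ and a Borel kernel $k\ge0$, consider
$$\partial_tf+v\cdot\nabla_xf+\sigma f=Kf,\tag{1}$$
$$Kf(x,v)=\int k(x,v,v')f(x,v')\,m(dv'),\qquad \sigma(x,v')=\int k(x,v,v')\,m(dv).$$
A particle starting at $(x,v)$ has no collision before time $t$ with probability $e^{-A_t(x,v)}$, where
$$A_t(x,v)=\int_0^t\sigma(x+sv,v)\,ds .$$

Exponential relaxation is characterised by a geometric control condition [BS2, M, HL], with quantitative versions in [EM, DHHM]. When that condition fails, the best results known to me are the following.

* **Kernels independent of $x$.** Following Komorowski [K], Lods and Mokhtar-Kharroubi [LM] prove the $L^1$ rate $o(t^{1-N})$ for data in $L^1(\sigma^{-N})$. They assume $\int k(v,v')\sigma(v)^{-N}m(dv)\le C\sigma(v')$ for an integer $N$, absolute continuity of $m$, and bounds on derivatives of $k$ and $m$. They leave $x$-dependent kernels open and propose developing an abstract Tauberian theory.

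* **Kernels depending on $x$.** Desvillettes and Salvarani [DS] prove a polynomial bound when the cross section vanishes at isolated points. Bernard and Salvarani [BS1] give an example with the lower bound $t^{-1/2}$ in $L^2$. They suggest that the distribution of free flight times dictates the rate. Han-Kwan and Léautaud [HL, §8] conjecture that the Bernard–Salvarani bound is optimal, as the simulations in [DVS] indicate. I know of no matching upper bound. The polynomial bounds of [B] rely on thermalising walls.

* **Collisionless gas with diffusing walls.** The rate $t^{-d}$ was observed numerically in [TAG] and proved for spherically symmetric vessels in [KLT]. For general vessels, Bernou and Fournier [BF] obtain $O(t^{-d}\log^2t)$.

This paper proves the suggestion of [BS1] as an asymptotic identity and obtains sharp results in all three settings.

## 2. Results

### 2.1 A Tauberian theorem

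Let $\nu$ be a probability measure, $\Pi f=\int f\,d\nu$ and $Q=I-\Pi$. We regard $\Pi f$ both as a number and as a constant function. Let $V(t)$ and $U(t)$ be semigroups on real $L^1(\nu)$ with
$$0\le U(t)\le V(t),\qquad V(t)1=1,\qquad \Pi V(t)=\Pi .$$
In applications $V$ is the full dynamics, acting on densities relative to equilibrium, and $U$ is its uncollided part. Put
$$W(t)=V(t)-U(t),\qquad S(t)=\Pi U(t)1,\qquad N_p(t)=\|V(t)-\Pi\|_{L^\infty\to L^p}.$$
Thus $S(t)$ is the equilibrium probability of having no collision during a time $t$.

A **gauge** is a nonincreasing function $w:[0,\infty)\to(0,\infty)$ with $w(t)\to0$ and $w(t)\le C_w\,w(2t)$. Examples are $(1+t)^{-\alpha}$ for real $\alpha>0$, and $1/\log(2+t)$.

We use two hypotheses. The first implies the second, with $c=1$.

**(M)** $\ \varepsilon(T):=\sup_{h\ge0}\|QV(T)W(h)\|_{L^1\to L^1}\to0$ as $T\to\infty$.

**(D)** There are $T\ge0$, $c\in[0,1]$ and $\theta<1$ such that $\|(V(T)-c\Pi)W(h)\|_{L^1\to L^1}\le\theta$ for all $h\ge0$.

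Hypothesis (M) says that particles which have collided forget their initial state uniformly. No rate is assumed.

**Theorem 1.** *Let $w$ be a gauge with $S=O(w)$.*

*(a) Under (D), $N_p(t)^p=O(w(t))$ for $1\le p<\infty$.*

*(b) Under (M),*
$$\|V(t)-\Pi-QU(t)Q\|_{L^\infty\to L^1}=o(w(t)).\tag{2}$$
*Uniformly over $g$ with $|g|\le1$ and $\Pi g=0$,*
$$\|V(t)g\|_1=\|U(t)g\|_1+|\Pi U(t)g|+o(w(t)),\tag{3}$$
$$\|V(t)g-U(t)g\|_p^p=o(w(t))\qquad(1<p<\infty).\tag{4}$$

*(c) Under (M), if $S$ is itself a gauge, then $N_1(t)\sim4S(t)$.*

*(d) Assume (M) and $t\,\|U(t)W(1)\|_{L^1\to L^1}=O(w(t))$. Let $g\in L^1$ with $\Pi g=0$. If $\|U(t)g\|_1=O(w)$, then $\|V(t)g\|_1=O(w)$. If $g=g'+g''$ with $g'$ bounded and $\|U(t)g''\|_1=o(w)$, then (3) holds for $g$.*

### 2.2 Space-dependent scattering kernels

Let $X=L^1(dx\,m(dv))$. Let $V(t)$ be the semigroup of (1) on $X$, and let $U(t)f(x+tv,v)=e^{-A_t(x,v)}f(x,v)$. The tail of the flight time that follows a collision is bounded by
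$$\beta(t)=\operatorname*{ess\,sup}_{\sigma(x,v')>0}\ \frac1{\sigma(x,v')}\int k(x,v,v')\,e^{-A_t(x,v)}\,m(dv).$$
Assume:

* **(H1)** $m$ gives zero mass to every affine hyperplane.
* **(H2)** The family $\{k(x,\cdot,v')\}_{x,v'}$ is relatively weakly compact in $L^1(m)$. In particular, $\sigma$ is bounded.
* **(H3)** $\beta(t)\to0$.
* **(H4)** $K\ne0$ and $V$ is irreducible.

The hypotheses of the main theorem of [LM] imply all four.

**Theorem 2.** *Assume (H1)–(H4).*

*(a) Suppose $V$ has an invariant probability density $\Psi$. This is automatic if $\int_0^\infty\beta<\infty$. Then $\Psi$ is unique and positive, $S(t)=\int e^{-A_t}\Psi\to0$, and (M) holds for $\nu=\Psi\,dx\,m(dv)$.*

*(b) Let $w$ be a gauge with $S=O(w)$. For $f\in X$, put $\rho=\int f$ and $g=f-\rho\Psi$. If $|f|\le C\Psi$, then*
$$\|V(t)f-\rho\Psi\|_X=\int e^{-A_t}|g|+\Big|\int e^{-A_t}g\Big|+o(w(t)).$$
*If $t\beta(t)=O(w(t))$, then every $f\in X$ with $\int e^{-A_t}|f|=o(w(t))$ satisfies*
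$$\|V(t)f-\rho\Psi\|_X=2|\rho|\,S(t)+o(w(t)).$$

*(c) Let $\tau_r=r\int_0^\infty t^{r-1}e^{-A_t}dt$ be the $r$-th moment of the flight time. Suppose that for some real $r>1$,*
$$\int k(x,v,v')\,\tau_r(x,v)\,m(dv)\le C\sigma(x,v').$$
*Then $\Psi$ exists, and $\|V(t)f-\rho\Psi\|_X=o(t^{1-r})$ whenever $\int|f|(1+\tau_{r-1})<\infty$.*

For $x$-independent kernels, $\tau_r=\Gamma(r+1)\sigma^{-r}$. So (c) gives the rate of [LM] for real exponents, with one moment fewer on the data and no regularity assumptions. Part (b) identifies the leading term, and both parts allow dependence on $x$.

### 2.3 Periodic media with voids

Let $d\ge2$, and let $m=\mu$ be a rotation-invariant probability measure with $\int|v|^{-1}d\mu<\infty$. This includes Maxwellians and uniform measures on spheres, shells and balls. Take
$$k=a(x)\,q(x,v,v'),\qquad 0\le a\in L^\infty(\mathbb T^d),\qquad \bar a:=\int a>0.$$
Here $q\ge0$ is bounded, $q(x,v,v')+q(x,v',v)>0$, and
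$$\int q(x,v,v')\,\mu(dv)=\int q(x,v',v)\,\mu(dv)\ge b_0>0.\tag{5}$$
The equilibrium is $\nu=dx\,\mu(dv)$. Nothing is assumed about the regularity of $a$ or the shape of its support.

Let $\mathcal P$ contain one vector from each pair $\pm\xi$ of primitive vectors of $\mathbb Z^d$. A *gap* for $\xi\in\mathcal P$ is a maximal open arc $I\subset\mathbb T$ such that $a=0$ a.e. on the *corridor* $C_{\xi,I}=\{x:\xi\cdot x\in I\}$. For a unit vector $e$, define a measure $\mu_e$ on $e^\perp$ by
$$\int F\,d\mu_e=\frac1{|\mathbb S^{d-1}|}\int\frac{\mu(dv)}{|v|}\int_{\mathbb S^{d-1}\cap e^\perp}F(|v|\omega)\,d\omega .$$
Its mass $c_\mu$ equals $1/\pi$ for the unit circle and $(2\pi)^{-1/2}$ for the standard Maxwellian. Set
$$\Lambda(F)=\sum_{\xi,I}\frac{|I|}{|\xi|}\int_{C_{\xi,I}}\int F(x,v)\,\mu_{\xi/|\xi|}(dv)\,dx,\qquad\text{so that}\quad \Lambda(1)=c_\mu\sum_{\xi,I}\frac{|I|^2}{|\xi|}.$$

**Theorem 3.** *In this setting (M) holds, $\Lambda(1)<\infty$, and*
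$$N_p(t)\le C\,t^{-1/p}\quad(1\le p<\infty),\qquad \lim_{t\to\infty}tN_1(t)=4\Lambda(1).$$
*If $f$ is bounded and continuous and $g=f-\Pi f$, then*
$$t\,\|V(t)f-\Pi f\|_1\to\Lambda(|g|)+|\Lambda(g)|,$$
$$t\,\|V(t)f-\Pi f\|_p^p\to\Lambda(|g|^p)\qquad(1<p<\infty).$$

Thus the Bernard–Salvarani rate $t^{-1/2}$ is a universal upper bound in $L^2$. It is attained exactly when a corridor exists. The leading constant depends neither on $q$ nor on the nonzero values of $a$.

For example, take $d=2$, unit speeds, and $a>0$ exactly on a disc of radius $r<1/2$. Then
$$N_1(t)\sim\frac4{\pi t}\sum_{\xi\in\mathcal P}\frac{(1-2r|\xi|)_+^2}{|\xi|}.$$

Theorem 1(c) also gives sharp rates without corridors. Suppose $a\asymp\operatorname{dist}(x,\Sigma)^\gamma$ with $\Sigma$ finite and nonempty, and $\mu$ has a density bounded above and below near $0$. Half of any segment of length $L$ lies at distance at least $c\min(1,L)$ from $\Sigma$. Hence $A_t\asymp t\,(\operatorname{dist}(x,\Sigma)+\min(1,t|v|))^\gamma$, and integration gives $N_1(t)\sim4S(t)\asymp t^{-d(1+2/\gamma)}$.

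### 2.4 External potentials

Let $\mu$ be the standard Maxwellian, $\Phi\in C^2(\mathbb T^d)$, and $\nu\propto e^{-\Phi}dx\,\mu(dv)$. Take $k=aq$ as in §2.3, with $q\ge q_0>0$. Add $-\nabla\Phi\cdot\nabla_vf$ to the left side of (1), where $f$ is now the density relative to $\nu$. If $\phi_t$ is the Hamiltonian flow, then
$$S(t)=\int\exp\Big(-\int_0^t\sigma\circ\phi_s\,ds\Big)d\nu .$$

**Theorem 4.** *For every such $\Phi$ and $a$, we have $N_1(t)\ge S(t)$. For every gauge $w$, $N_1=O(w)$ if and only if $S=O(w)$.*

This characterises polynomial relaxation by a condition on the collisionless flow, as geometric control does for exponential relaxation.

### 2.5 The collisionless gas

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected $C^2$ domain, and let $\mathcal M$ be the standard Maxwellian density. Particles move freely in $\Omega$. At $x\in\partial\Omega$, with probability $\alpha(x)\ge\alpha_0>0$, a particle is re-emitted with velocity law proportional to $(v\cdot n_x)_+\mathcal M(v)\,dv$, where $n_x$ is the inward normal. Otherwise it is reflected specularly.

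Let $\ell$ be the distance travelled before the first re-emission, starting from $x$ in direction $\omega$. Put
$$\mathcal V(x)=\frac1d\int_{\mathbb S^{d-1}}\mathbb E_{x,\omega}[\ell^d]\,d\omega .$$
If $\alpha\equiv1$, this is the volume visible from $x$.

**Theorem 5.** *Let $f_0\in L^1(\Omega\times\mathbb R^d)$ be bounded on $\{|v|\le1\}$. Put $f_\infty=(\int f_0)\mathcal M/|\Omega|$ and $g=f_0-f_\infty$. Then $\|f(t)-f_\infty\|_{L^1}=O(t^{-d})$. If $f_0(x,\cdot)$ is continuous at $v=0$ for a.e. $x$, then*
$$t^d\|f(t)-f_\infty\|_{L^1}\to\int_\Omega\mathcal V(x)|g(x,0)|\,dx+\Big|\int_\Omega\mathcal V(x)g(x,0)\,dx\Big| .$$

### 2.6 Related ideas and scope

Inequality (6) below plays the role of a weak Poincaré inequality [RW]. Formula (2) is analogous to the operator renewal expansions of Sarig [S] and Gouëzel [G], but its proof uses no transforms and no summability of operator norms. Weak compactness of Dyson–Phillips remainders is a classical tool; see [M]. For free paths in the periodic Lorentz gas, the Fourier approach to a $1/t$ bound goes back to [BGW], and corridor sums appear in [D, NSV].

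The leading constants above are explicit, but the error terms are not. Rates faster than every power are not identified.

## 3. Proof of Theorem 1

The operators $V,U,W$ are positive contractions on $L^1$ and $L^\infty$. The operator $Q$ has norm at most $2$ and commutes with $V$. For fixed $\lambda>0$ we have $w(\lambda t)=O(w(t))$. Define the nonincreasing function
$$E(t)=\sup\{\|V(t)g\|_1:\ |g|\le1,\ \Pi g=0\}.$$
For such $g$, write $g_t=V(t)g$. Then $|g_t|\le1$ and $\Pi g_t=0$.

**Part (a).** Since $\Pi g_{t+h}=0$,
$$g_{t+h+T}=(V(T)-c\Pi)\,(U(h)+W(h))\,g_t .$$
Also $|U(h)g_t|\le U(h)1$. Therefore
$$E(t+h+T)\le\theta E(t)+2S(h).\tag{6}$$
Choose $n\ge1$ with $\theta^nC_w\le\frac12$. For $t\ge4nT$, iterate (6) $n$ times starting at $t/2$, with $h=t/(2n)-T\ge t/(4n)$. This gives $E(t)\le\theta^nE(t/2)+2nS(t/(4n))$, so
$$\frac{E(t)}{w(t)}\le\frac12\,\frac{E(t/2)}{w(t/2)}+C .$$
As $E/w$ is locally bounded, it is bounded. Finally, $\|g_t\|_p^p\le\|g_t\|_1$.

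**Three estimates.** From now on assume (M). Put
$$\Delta(t,h)=S(t)-S(t+h)=\|W(h)U(t)1\|_1=\|U(t)W(h)1\|_1 .$$
The last expression is nonincreasing in $t$. The numbers $\Delta(t-jh,h)$, for integers $0\le j\le t/(2h)$, have sum at most $S(t/2)$. Hence
$$\Delta(t,h)\le\frac{2h}t\,S(t/2)\le C\,\frac ht\,w(t).\tag{7}$$

Next, $0\le U(t)W(h)\le U(t/2)V(t/2)W(h)$ and $V(t/2)=\Pi+QV(t/2)$. Hence
$$\gamma(t):=\sup_h\|U(t)W(h)\|_{L^1\to L^1}\le S(t/2)+\varepsilon(t/2)\to0.\tag{8}$$

Third, uniformly over $|g|\le1$, with no condition on the mean,
$$\|QU(t)g\|_1=\|U(t)g\|_1+|\Pi U(t)g|+o(w(t)).\tag{9}$$
To prove this, let $B=\{U(h)^*1>\frac12\}$. Then $\nu(B)\le2S(h)$ and
$$\int_{B^c}U(t)1\,d\nu\le2\int(1-U(h)^*1)\,U(t)1\,d\nu=2\Delta(t,h).$$
For $u=U(t)g$ we have $0\le|u|+|\Pi u|-|u-\Pi u|\le2\min(|u|,|\Pi u|)$. Splitting over $B$ and $B^c$ bounds the integral of this quantity by $4S(h)S(t)+4\Delta(t,h)$. Divide by $w(t)$, let $t\to\infty$ using (7), and then let $h\to\infty$.

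**Part (b).** Fix $n\ge4$ and $T>0$, and put $h=t/n$. Telescoping gives
$$V(nh)-U(nh)=\sum_{j=0}^{n-1}U((n-1-j)h)\,W(h)\,V(jh).\tag{10}$$
Apply this to $g$, with $|g|\le1$ and $\Pi g=0$, and then apply $Q$. The left side becomes $g_t-QU(t)g$. We estimate the terms on the right in $L^1$.

* The term $j=0$ has norm at most $2\Delta(t-h,h)\le Cw(t)/n$.
* Each term with $1\le j\le n-2$ has norm at most $2\gamma(h)E(h)$. This is $o(w(t))$ by (8) and part (a).
* For $j=n-1$, use $W(h)=V(T)W(h-T)+W(T)U(h-T)$. By (7) and part (a), the norm is at most
$$\varepsilon(T)E(t/2)+2\Delta(h-T,T)\le C\varepsilon(T)w(t)+o(w(t)).$$

The constants $C$ do not depend on $n$, $T$ or $g$. Thus
$$\limsup_{t\to\infty}\ \sup_g\frac{\|g_t-QU(t)g\|_1}{w(t)}\le\frac Cn+C\varepsilon(T).$$
Letting $n,T\to\infty$ proves (2), and (9) then gives (3).

Since $|g_t-QU(t)g|\le3$, we also have $\|g_t-QU(t)g\|_p^p=o(w)$. For $p>1$, $|\Pi U(t)g|^p\le S(t)^p=o(w)$. This proves (4).

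**Part (c).** Take $w=S$. The upper bound follows from (2) and $\|QU(t)Q\|_{L^\infty\to L^1}\le4S(t)$.

For the lower bound, let $B'=\{U(h)1>\frac12\}$ and $f=2\cdot\mathbf 1_{B'}-1$. We have $\nu(B')\le2S(h)$ and $1-\mathbf 1_{B'}\le2W(h)1$. Hence
$$\Pi U(t)Qf\ge2S(t)-4\Delta(t,h)-4S(h)S(t).$$
By (3), $N_1(t)\ge2|\Pi U(t)Qf|-o(S(t))$. So $\liminf N_1/S\ge4-8S(h)$ for every $h$.

**Part (d).** The nonincreasing function $e(t)=\|V(t)g\|_1$ tends to $0$, by part (a) and density. Fix $T$, and put $n=\lfloor t/2\rfloor$ and $h=t-n-T$. Identity (10) with step $1$ gives
$$\|U(h)V(n)g-U(h+n)g\|_1\le\|U(h)W(1)\|\sum_{j<n}e(j)=o(w(t)).$$
Since $V(t)g=QV(T)(U(h)+W(h))V(n)g$, for large $t$ we obtain
$$\|V(t)g-QV(T)U(t-T)g\|_1\le\varepsilon(T)\,e(t/3)+o(w(t)).\tag{11}$$

Suppose $\|U(t)g\|_1=O(w)$, and choose $T$ with $\varepsilon(T)C_w^2\le\frac12$. Then $e(t)/w(t)\le\frac12\,e(t/3)/w(t/3)+C$ for large $t$. So $e=O(w)$.

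If $g=g'+g''$ as in the statement, then in addition, for every fixed $T$,
$$\|W(T)U(t-T)g\|_1\le\|g'\|_\infty\Delta(t-T,T)+\|U(t-T)g''\|_1=o(w(t)).$$
Letting $t\to\infty$ and then $T\to\infty$ in (11) gives $V(t)g=QU(t)g+o(w)$ in $L^1$. Now apply (9) to $g'$ and use $\|U(t)g''\|_1=o(w)$. ∎

## 4. Proof of Theorem 2

We use the following standard facts.

* **Dunford–Pettis.** Fix a strictly positive $\varphi\in L^1$. A set $\mathcal F\subset L^1$ is relatively weakly compact if and only if $\sup_{f\in\mathcal F}\|(|f|-L\varphi)_+\|_1\to0$ as $L\to\infty$. A weakly compact operator on a separable $L^1$ space is an integral operator, and it maps weakly compact sets to norm compact sets.

* **Pichór–Rudnicki [PR].** Let $V$ be a positive, mass-preserving $C_0$-semigroup on $L^1$. Suppose some $V(t_0)$ dominates a nonzero positive integral operator. Suppose also that $V$ has exactly one invariant probability density $\Psi$, and $\Psi>0$ a.e. Then $V(t)f\to(\int f)\Psi$ for every $f$.

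Norms in this section are those of $X$. Duhamel's formulas read
$$W(t)=\int_0^tU(t-s)KV(s)\,ds=\int_0^tV(t-s)KU(s)\,ds.\tag{12}$$
For $f\ge0$ we have
$$\int_0^\infty\|KU(s)f\|\,ds\le\|f\|,\qquad \|U(t)Kf\|\le\beta(t)\|Kf\|.\tag{13}$$
Write $V=\sum_{n\ge0}U_n$ for the Dyson–Phillips expansion by number of collisions, and put $R(t)=\sum_{n\ge d+1}U_n(t)$.

**Step 1: $R(t)$ is weakly compact.** The series converges in operator norm, so it suffices to treat $U_n(t)$ for $n\ge d+1$. By domination we may replace $U$ by free transport.

Fix a positive probability density $\varphi\in L^1(m)$. By (H2), the operators with kernels $\min(k,L\varphi(v))$ converge to $K$ in norm as $L\to\infty$. By domination again, it suffices to treat the kernel $\varphi(v)$.

For this kernel, the image of $f$ is
$$(y,u)\mapsto\int f(x,v)\int_0^tG_{t-s}(y-x-sv,u)\,ds\ dx\,m(dv).$$
Here $G_r$ is the image of $ds_1\cdots ds_{n-1}\otimes(\varphi m)^{\otimes n}$, on the simplex $\{s_i\ge0,\ s_1+\dots+s_n=r\}$, under the map
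$$(s_i,v_i)_{i\le n}\mapsto\Big(\sum s_iv_i \bmod\mathbb Z^d,\ v_n\Big).$$
By (H1), almost every $(v_1,\dots,v_n)$ affinely spans $\mathbb R^d$. For such velocities, $\sum s_iv_i$ has an absolutely continuous distribution. Thus $G_r\in X$, with mass $r^{n-1}/(n-1)!$.

Since $\varphi$ does not depend on position, the image of any probability density lies within distance $\int_0^t\|(G_r-L\varphi)_+\|\,dr$ of the order interval $[0,tL\varphi]$. This distance tends to $0$ as $L\to\infty$, by dominated convergence. This proves the claim.

**Step 2: few collisions are unlikely.** For $f\ge0$,
$$\|(V(t)-R(t))f\|\le\big\|U(\tfrac t{d+1})f\big\|+d\,\beta(\tfrac t{d+1})\,\|f\|.\tag{14}$$
Indeed, if there are at most $d$ collisions by time $t$, then one of the first $d+1$ flights lasts longer than $t/(d+1)$. The flight after the $j$-th collision starts from the density $J^jf$, where $J=\int_0^\infty KU(s)\,ds$. By (13), $\|U(s)J^jf\|\le\beta(s)\|f\|$ for $j\ge1$. A union bound gives (14).

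Let $\mathcal K=\{Kf:f\ge0,\ \|Kf\|=1\}$, which is nonempty. By (13), (14) and (H3),
$$\sup_{\kappa\in\mathcal K}\|(V(t)-R(t))\kappa\|\to0.\tag{15}$$
In particular, $R(t)\ne0$ for large $t$.

**Step 3: the invariant density.** Suppose $\int_0^\infty\beta<\infty$, and take $\kappa\in\mathcal K$. By (12) and (13), for all $t$,
$$\|U(h)V(t)\kappa\|\le\beta(h)+\|\sigma\|_\infty\int_h^\infty\beta .$$
By (14), $\|V(s+t)\kappa-R(s)V(t)\kappa\|\to0$ as $s\to\infty$, uniformly in $t$. Step 1 then shows that the orbit of $\kappa$ is relatively weakly compact. A weak limit point of its Cesàro means is an invariant probability density.

Now let $\Psi$ be any invariant probability density. The functions supported in $\{\Psi>0\}$ form an invariant subspace, so $\Psi>0$ a.e. by (H4).

The positive part of a fixed vector of $V$ is fixed, by positivity and conservation of mass. Applying this to the difference of two invariant densities gives uniqueness. By Step 1 and [PR], $V(t)f\to(\int f)\Psi$ for every $f\in X$.

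The functions $U(t)\Psi$ decrease to some $\Psi_\infty$ fixed by $U$. Conservation of mass shows that $\Psi_\infty$ is fixed by $V$ as well. So $\Psi_\infty=c\Psi$ and $W(t)\Psi_\infty=0$. Differentiating (12) at $t=0$ gives $cK\Psi=0$, and hence $c=0$. Thus $S(t)\to0$.

We now identify $X$ with $L^1(\nu)$ through $f\mapsto f/\Psi$.

**Step 4: hypothesis (M).** Let $\eta>0$. By (15) and Step 1, there are $t$ and $L$ such that $V(t)\mathcal K$ lies within distance $\eta$ of $[0,L\Psi]$.

By (14) and $S\to0$, there is $t'$ such that $\|(V(t')-R(t'))f\|\le\eta$ for all $f\in[0,L\Psi]$. The set $R(t')[0,L\Psi]$ is norm compact, by Dunford–Pettis.

So $V(t+t')\mathcal K$ lies within $2\eta$ of a compact set, on which $QV(s)\to0$ uniformly. Since $\eta$ is arbitrary,
$$\sup_{\kappa\in\mathcal K}\|QV(T)\kappa\|\to0 .$$
By the second formula in (12) and the first in (13), $\varepsilon(T)$ is at most this supremum. This proves (a).

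**Step 5: rates.** We have $|U(t)g|=U(t)|g|$. By (12) and (13), $\|U(t)W(1)\|\le\|\sigma\|_\infty\beta(t)$. So (b) follows from Theorem 1(b) and (d).

In (c), Markov's inequality gives $\beta(t)\le Ct^{-r}$, so $\Psi$ exists. Applying (12) to $\Psi$ gives $S(t)=\int_t^\infty\|U(s)K\Psi\|\,ds$. Moreover,
$$r\int_0^\infty s^{r-1}\|U(s)K\Psi\|\,ds=\int\tau_r\,K\Psi<\infty .$$
Hence $S(t)=o(t^{1-r})$.

We have $t^{r-1}e^{-A_t}\le\tau_{r-1}$, and the left side tends to $0$ wherever $\tau_{r-1}<\infty$. Dominated convergence gives $\int e^{-A_t}|f|=o(t^{1-r})$. Apply (b) with $w=(1+t)^{1-r}$. ∎

## 5. Proof of Theorem 3

Choose a bounded nonnegative Borel representative of $a$. For a function $h$ on $\mathbb T^d$, write
$$\langle h\rangle_t(x,v)=\frac1t\int_0^th(x+sv)\,ds .$$
Then $b_0t\langle a\rangle_t\le A_t\le\|q\|_\infty t\langle a\rangle_t$.

On the sphere of radius $\varrho$, use coordinates $v=\varrho(se+\sqrt{1-s^2}\,\omega)$ with $\omega\in\mathbb S^{d-1}\cap e^\perp$. The normalised measure is $(1-s^2)^{(d-3)/2}ds\,d\omega/|\mathbb S^{d-1}|$. Integrating over $\varrho$ and using $\int|v|^{-1}d\mu<\infty$ gives
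$$\mu(|e\cdot v|\le\delta)\le C\delta,\qquad \lim_{T\to\infty}T\int_{\{Te\cdot v\in B\}}F\,d\mu=|B|\int F\,d\mu_e,\tag{16}$$
for every bounded Borel set $B\subset\mathbb R$ and bounded continuous $F$.

If $e'$ is not parallel to $e$, then $\mu_e(e'^\perp)=0$. Taking $F$ to be a cutoff near $e'^\perp$ therefore gives
$$\mu(|e\cdot v|\le\delta,\ |e'\cdot v|\le\delta)=o(\delta).\tag{17}$$

### 5.1 Verification of (M)

Hypotheses (H1) and (H2) are immediate, and $1$ is invariant by (5).

For (H3), it suffices to show
$$\sup_x\int|\langle a\rangle_t-\bar a|\,d\mu\to0,\tag{18}$$
because $\beta(t)\le b_0^{-1}\|q\|_\infty\sup_x\int e^{-b_0t\langle a\rangle_t}d\mu$.

For trigonometric polynomials, (18) holds by dominated convergence, since $\xi\cdot v\ne0$ a.e. for each $\xi\neq0$. For bounded $h\ge0$, polar coordinates give
$$\int\langle h\rangle_t\,d\mu=\int\frac{\mu(dv)}{|\mathbb S^{d-1}|\,t|v|}\int_{|y|<t|v|}\frac{h(x+y)}{|y|^{d-1}}\,dy\le\frac{C\sup h}t+C\|h\|_{L^1(\mathbb T^d)}.$$
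Here we treated $|y|\le1$ separately and summed over unit cubes elsewhere. Apply this to $h=|a-a_n|$, where $a_n$ are the Fejér means of $a$. Letting $t\to\infty$ and then $n\to\infty$ proves (18).

For (H4), suppose $L^1(Y)$ is invariant under $V$. Then $V(t)\mathbf 1_Y=\mathbf 1_Y$, because $V(t)1=1$ and mass is conserved. Since $U\le V$, the set $Y$ is invariant under the free flow, up to null sets. Fourier expansion in $x$ gives $Y=\mathbb T^d\times B$.

It follows that $K\mathbf 1_Y=\sigma\mathbf 1_Y$, and likewise for $Y^c$. So $aq$ vanishes a.e. when $(v,v')$ lies in $B\times B^c$ or $B^c\times B$. This forces $\mu(B)\in\{0,1\}$.

Theorem 2(a) now gives (M).

### 5.2 Long flights lie in corridors

**Lemma.** *We have $\Lambda(1)<\infty$. For $p>0$ and bounded continuous $F$,*
$$t\int e^{-pA_t}F\,d\nu\to\Lambda(F).$$

*Proof.* By Parseval and (16), every $h\in L^2(\mathbb T^d)$ with mean zero satisfies
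$$\|\langle h\rangle_t\|_{L^2(\nu)}^2=\sum_{\xi\ne0}|\hat h(\xi)|^2\int\Big(\frac{\sin\pi t\xi\cdot v}{\pi t\xi\cdot v}\Big)^2d\mu\le\frac Ct\|h\|_2^2.\tag{19}$$

For $\xi\in\mathcal P$, let $a_\xi(y)\ge0$ be the conditional expectation of $a$ given $\xi\cdot x=y\in\mathbb T$. Its Fourier coefficients are $\hat a(j\xi)$, $j\in\mathbb Z$. Hence
$$\sum_{\xi\in\mathcal P}\|a_\xi-\bar a\|_2^2=\|a-\bar a\|_2^2.\tag{20}$$
The gaps for $\xi$ are the maximal open arcs on which $a_\xi=0$ a.e. So (20) gives $\bar a^2\sum_{\xi,I}|I|\le\|a-\bar a\|_2^2$. In particular, $\Lambda(1)<\infty$.

*Flights inside corridors.* Let $G_t^{\xi,I}$ be the set of $(x,v)$ such that $x+sv\in C_{\xi,I}$ for $0<s<t$. Let $G_t$ be the union of these sets. By Fubini, $A_t=0$ a.e. on $G_t$.

For $x\in C_{\xi,I}$, membership in $G_t^{\xi,I}$ means that $t\xi\cdot v$ lies in a fixed interval of length $|I|$ containing $0$. By (16), $t\int_{G_t^{\xi,I}}F\,d\nu$ converges to the $(\xi,I)$ term of $\Lambda(F)$. It is bounded by $C\|F\|_\infty|I|$, which is summable. Sets with the same $\xi$ are disjoint, and sets with different $\xi$ overlap in measure $o(1/t)$ by (17). Therefore
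$$t\int_{G_t}F\,d\nu\to\Lambda(F).$$

*Other flights.* It remains to show that $\int_{G_t^c}e^{-pA_t}d\nu=o(1/t)$. Put
$$\psi_\xi(y,u)=\int_0^1a_\xi(y+su)\,ds .$$
Periodicity gives $|\psi_\xi(y,u)-\bar a|\le\bar a/|u|$.

For $0<\eta<\bar a/6$, let $H_\xi(\eta)=\{(y,u)\in\mathbb T\times\mathbb R:0<\psi_\xi(y,u)\le3\eta\}$. This set lies in $\{|u|<2\}$. Chebyshev's inequality in $y$ gives $|H_\xi(\eta)|\le16\|a_\xi-\bar a\|_2^2/\bar a^2$. Each $H_\xi(\eta)$ decreases to the empty set as $\eta\to0$. By (20) and dominated convergence,
$$\zeta(\eta):=c_\mu\sum_{\xi\in\mathcal P}|H_\xi(\eta)|\to0\qquad(\eta\to0).$$

Fix $\eta$ and a finite nonempty set $\mathcal P'\subset\mathcal P$. Define the mean-zero function $r$ by
$$a(x)=\bar a+\sum_{\xi\in\mathcal P'}\big(a_\xi(\xi\cdot x)-\bar a\big)+r(x),\tag{21}$$
and put $L=\bar a|\mathcal P'|/\eta$. Discard the null set where some $\xi\cdot v$ vanishes, together with the following three sets.

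1. The set where $|t\xi\cdot v|\le L$ for two distinct $\xi\in\mathcal P'$. Its measure is $o(1/t)$ by (17).
2. The set where $|\langle r\rangle_t|>\eta$. Its measure is at most $C\|r\|_2^2/(\eta^2t)$ by (19).
3. The set where $(\xi\cdot x,t\xi\cdot v)\in H_\xi(\eta)$ for some $\xi\in\mathcal P'$. Its measure is at most $(\zeta(\eta)+o(1))/t$ by (16).

Take a remaining point $(x,v)\notin G_t$. For each $\xi\in\mathcal P'$, the number $\psi_\xi(\xi\cdot x,t\xi\cdot v)$ is positive, since otherwise the open arc swept by $\xi\cdot(x+sv)$ would lie in a gap. It therefore exceeds $3\eta$.

Choose $\xi\in\mathcal P'$ such that $|t\xi'\cdot v|>L$ for all other $\xi'\in\mathcal P'$. Averaging (21) along the flight gives
$$\langle a\rangle_t\ge\psi_\xi(\xi\cdot x,t\xi\cdot v)-|\mathcal P'|\frac{\bar a}L-|\langle r\rangle_t|\ge\eta .$$
Such points contribute at most $e^{-pb_0\eta t}$. Hence
$$\limsup_{t\to\infty}\ t\int_{G_t^c}e^{-pA_t}d\nu\le\zeta(\eta)+C\|r\|_2^2/\eta^2 .$$
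Let $\mathcal P'$ increase to $\mathcal P$, so that $\|r\|_2\to0$. Then let $\eta\to0$. ∎

### 5.3 Conclusion

The lemma gives $tS(t)\to\Lambda(1)$, so Theorem 1 applies with $w=(1+t)^{-1}$. Part (a) gives the bounds on $N_p$.

The free flow preserves $\nu$, so
$$\|U(t)g\|_p^p=\int e^{-pA_t}|g|^p\,d\nu,\qquad \Pi U(t)g=\int e^{-A_t}g\,d\nu .$$
The limits for continuous data now follow from (3), (4) and the lemma.

If $\Lambda(1)>0$, then $S$ is a gauge and Theorem 1(c) gives $tN_1(t)\to4\Lambda(1)$. If $\Lambda(1)=0$, then (2) gives $tN_1(t)\to0$. ∎

## 6. Proof of Theorem 4

**Lower bound.** Partition phase space into sets $Y_1,\dots,Y_n$ of $\nu$-measure $1/n$. Let $f=\sum\epsilon_i\mathbf 1_{Y_i}$, with independent uniform signs $\epsilon_i$. The flow preserves $\nu$, and $U(t)\mathbf 1_{Y_i}$ is supported in $\phi_tY_i$. Therefore
$$N_1(t)\ge\mathbb E\int(f\circ\phi_{-t})\,(V(t)-\Pi)f\,d\nu=\sum_i\int_{\phi_tY_i}V(t)\mathbf 1_{Y_i}\,d\nu-\frac1n\ge S(t)-\frac1n .$$
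Let $n\to\infty$.

**Upper bound.** By Theorem 1(a), it suffices to prove (D) when $S(t)\to0$. Formula (12) and the first inequality in (13) remain valid.

Let $x_s(x,v)$ be the position along the flow, lifted to $\mathbb R^d$. For small $\delta$ and $s\in[\delta,2\delta]$,
$$\|\partial_vx_s-sI\|\le s/2,\qquad |x_s-x-sv|\le C.$$
So $v\mapsto x_s$ is a diffeomorphism of $\mathbb R^d$ with bounded Jacobian. Under $\mu$, the law of $x_s$ modulo $\mathbb Z^d$ therefore has a density bounded below, uniformly in $x$ and $s$.

For $f\ge0$, we have $Kf\ge q_0a(x)\int f\,d\mu$. The right side is independent of $v$ and has mass at least $(q_0/\|q\|_\infty)\|Kf\|_1$. Since $\sigma$ is bounded, it follows that
$$KU(s)Kf\ge c_1\,a\,\|Kf\|_1\qquad(\delta\le s\le2\delta)$$
for some $c_1>0$. Let $\chi$ be the probability density proportional to $\int_0^\delta V(s)a\,ds$. By (12), there is $c\in(0,1]$ with
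$$V(2\delta)Kf\ge c\,\|Kf\|_1\,\chi\qquad(f\ge0).\tag{22}$$
Using (12) again,
$$V(1+2\delta)f\ge c\int_0^1\|KU(s)f\|_1\,V(1-s)\chi\,ds\qquad(f\ge0).\tag{23}$$
The right side defines a nonzero positive integral operator.

Every invariant probability density $f$ has $Kf\ne0$. Otherwise (12) would give $f=U(t)f$, whereas $S\to0$ implies that $U(t)\to0$ strongly. By (23) and continuity at $s=0$, any two invariant densities have overlapping supports.

The positive and negative parts of a fixed vector are fixed and have disjoint supports. So $1$ is the only invariant probability density. By [PR], $V(t)\chi\to1$.

Choose $T\ge2\delta$ with $\|V(T-2\delta)\chi-1\|_1\le\frac12$. For $T'\ge T$ and $f\ge0$, (22) gives
$$\|(V(T')-c\Pi)Kf\|_1\le(1-c+\tfrac c2)\|Kf\|_1 .$$
Inserting this into the second formula in (12) gives (D) with $\theta=1-c/2$. ∎

## 7. Proof of Theorem 5

Let $V(t)$ be the $L^1(dx\,dv)$ semigroup of the particle process constructed in [BF]. Its equilibrium is $\nu=\mathcal M\,dx\,dv/|\Omega|$, and we identify $L^1(dx\,dv)$ with $L^1(\nu)$ as before. Let $U(t)$ be the semigroup killed at the first re-emission. It is a weighted transport along the injective billiard flow, so $|U(t)f|=U(t)|f|$.

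By [BF, Theorem 2] with $r(t)=1+t$, every probability density $f$ with $\int|v|^{-1}f<\infty$ satisfies $\|QV(t)f\|_1=O(1/t)$. The uniform boundedness principle then gives
$$\|QV(t)f\|_1\le\frac C{1+t}\int(1+|v|^{-1})|f|.\tag{24}$$

**Verification of (M).** The domain satisfies an interior ball condition with some radius $r_0$. A particle emitted at $x$ with velocity $v$ therefore flies for a time at least $2r_0(v\cdot n_x)/|v|^2$. Let $\zeta(\delta)$ be the probability, under the emission law, that this quantity or $|v|$ is at most $\delta$. It does not depend on $x$, and it tends to $0$ with $\delta$.

Let $f\ge0$ and $s\le\delta$. Conditioning on the first re-emission shows that $W(s)f$ has mass at most $\zeta(\delta)\|W(s)f\|_1$ in $\{|v|\le\delta\}$. By (24),
$$\|QV(T)W(s)f\|_1\le\Big(2\zeta(\delta)+\frac{C(1+\delta^{-1})}{1+T}\Big)\|W(s)f\|_1 .$$
Given $h$, choose $n$ with $s=h/n\le\delta$. Then
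$$W(h)=\sum_{j<n}V((n-1-j)s)\,W(s)\,U(js),\qquad \sum_{j<n}\|W(s)U(js)f\|_1\le\|f\|_1 .$$
So $\limsup_{T\to\infty}\varepsilon(T)\le2\zeta(\delta)$ for every $\delta$. This proves (M).

**Flight times.** Every chord has length at most $\operatorname{diam}\Omega$, and $\alpha\ge\alpha_0$. Hence $\mathbb P_{x,\omega}(\ell>r)\le Ce^{-cr}$.

Let $F\in L^1$ be bounded, and continuous in $v$ at $v=0$ for a.e. $x$. The substitution $v=u/t$ and dominated convergence give
$$t^d\int U(t)F=\iint F(x,u/t)\,\mathbb P_{x,u/|u|}(\ell>|u|)\,du\,dx\to\int_\Omega\mathcal V(x)F(x,0)\,dx.\tag{25}$$
In particular, $S(t)=O(t^{-d})$.

After a re-emission, the probability of having no further re-emission for a time $t$ is at most $C\int e^{-ct|v|}|v|\,dv=C't^{-d-1}$. The expected number of re-emissions in $[0,1]$ is bounded uniformly in the initial state. Indeed, for small fixed $\delta$, each one is followed by a flight longer than $\delta$ with conditional probability at least $\frac12$. A union bound gives $\|U(t)W(1)\|=O(t^{-d-1})$.

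**Conclusion.** Apply Theorem 1(d) with $w=(1+t)^{-d}$, $g'=g\mathbf 1_{|v|\le1}$ and $g''=g\mathbf 1_{|v|>1}$. The function $g'/\mathcal M$ is bounded, and $\|U(t)g''\|_1\le Ce^{-ct}$. This gives the rate $O(t^{-d})$ and formula (3). The stated limit follows from (25) with $F=g'$ and $F=|g'|$. ∎
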